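\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ftn}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\title{Solvability Thresholds for L\'evy-driven BSDEs\\ with Drivers of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
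We determine when a backward stochastic differential equation driven by a L\'evy process has a bounded solution for every bounded terminal value $\xi$. The generator is continuous, satisfies the usual comparison condition in the jump variable, and is a function of $(Z,U)$ up to terms of quadratic growth. Neither convexity nor a growth bound is assumed. The answer depends on two numbers, the jump sizes up to which the generator is quadratically bounded from above and from below.

We also find the sharp form of the bound on the Malliavin derivative $D\xi$ that Geiss and Steinicke impose in the superquadratic case.

For $\alpha$-stable noise with $1<\alpha<2$, the critical power of $\int U(x)(1\wedge|x|)\nu(dx)$ is $\alpha/(\alpha-1)$, also for Markovian terminal values. For the Cauchy process and an exponential generator, bounded solutions are always unique, and they exist for all $\xi$ of oscillation at most $r$ if and only if $r\le\pi/2$.
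\end{abstract}

\noindent\textit{Keywords:} BSDEs with jumps; superquadratic generator; necessary and sufficient conditions; non-existence; bounded Malliavin derivative; stable processes

\section{Introduction}

This paper is about bounded solutions of the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s,U_s)\,ds-\int_t^T Z_s\,dW_s-\int_{]t,T]\times\R_0}U_s(x)\,\tilde N(ds,dx).
\end{equation}
The Brownian motion $W$ and the compensated Poisson measure $\tilde N$ come from a L\'evy process $X$ with L\'evy measure $\nu$ on $\R_0=\R\setminus\{0\}$. Either of them may be absent.

Two kinds of sufficient conditions for solvability are known. The first restricts the generator. All bounded $\xi$ can be treated if $f$ has quadratic-exponential growth and satisfies a comparison condition in $U$. This extension of Kobylanski's theorem \cite{Kob} is due, under various additional hypotheses, to Morlais \cite{Mor}, Laeven and Stadje \cite{LS}, Kazi-Tani et al.\ \cite{KPZ}, El Karoui et al.\ \cite{EMN}, Fujii and Takahashi \cite{FT}, and Becherer et al.\ \cite{BBK}.

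The second kind restricts the terminal value. Building on Cheridito and Nam \cite{CN}, Geiss and Steinicke \cite{GS} allow arbitrary growth in $Z$ and in $\int g(U(x))(1\wedge|x|)\nu(dx)$, provided that $|D_{t,x}\xi|\le A(x)$ with $A$ square integrable. Unbounded, locally Lipschitz data are treated in \cite{GLRS}.

Which of these restrictions are needed? For Brownian motion and a convex generator $f(z)$, Delbaen, Hu and Bao \cite{DHB} proved that all bounded $\xi$ are solvable if and only if $f$ grows at most quadratically. We know of no corresponding result with jumps. Here we answer the question for every L\'evy process and without convexity.

To describe the answer, let $f=F(z,u)$ be continuous and satisfy the comparison condition of \cite{GS}. Put
\[
r^\pm:=\sup\Big\{r>0:\ \sup_{z\in\R,\ |u|\le r}\ \frac{\pm F(z,u)}{1+z^2+\|u\|^2_{L_2(\nu)}}<\infty\Big\},\qquad r^*:=r^+\wedge r^-,
\]
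where $\sup\emptyset=0$. Our first main result, Theorem \ref{main}, shows that there are exactly three possibilities.
\begin{itemize}
\item If $r^+=r^-=\infty$, every bounded $\xi$ has a bounded solution.
\item If $r^+=r^-=0$, every bounded $\xi$ has bounded solutions with any prescribed value of $Y_0$.
\item Otherwise $r^*$ is a critical oscillation. All $\xi$ with $\osc\xi<r^*$ have a bounded solution, and for each $r>r^*$ some $\xi$ with $\osc\xi\le r$ has none. If $r^*=0$, the solvable terminal values are nowhere dense in $L_\infty$.
\end{itemize}
In particular, quadratic-exponential growth on each set $\{|u|\le r\}$ is \emph{necessary} for unique solvability for all bounded $\xi$. The criterion for solvability of all bounded $\xi$ is unchanged by random perturbations of quadratic growth that are Lipschitz in $y$.

The second main result, Theorem \ref{sharp}, concerns the bound on $D\xi$. Square integrability of $A$ is not the relevant condition. What is needed, up to a factor arbitrarily close to $1$, is quadratic growth of $F$ on the set $\{|z|\le A(0),\ |u|\le A\}$. The two existing theories correspond to the extreme cases of a square integrable $A$ and of the trivial bound.

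For convex generators we show that bounded solutions are unique for all $\xi$ if and only if $r^+>0$, whereas they exist for all $\xi$ if and only if $r^+=\infty$. Without jumps these conditions coincide. With jumps they do not: for the Cauchy process and $F=\exp\int u(x)(1\wedge|x|)\nu(dx)$ one has $r^+=\pi/2$. For the power generators
\[
F=\Big(\Big[\int_{\R_0}u(x)(1\wedge|x|)\,\nu(dx)\Big]^+\Big)^p,\qquad p>2,
\]
which belong to the class of \cite{GS}, both conditions are equivalent to
\[
\nu(|x|>s)=O\big(s^{-p/(p-1)}\big),\qquad s\downarrow0 .
\]

The comparison condition is assumed throughout. We prove uniqueness only for convex generators, and we do not decide the borderline case $\osc\xi=r^*$ in general.

Section \ref{sec2} fixes the setting and provides a maximum principle. Section \ref{sec3} proves existence, and Section \ref{sec4} proves the two main theorems. Convex generators are the subject of Section \ref{sec5}. Section \ref{sec6} computes the thresholds from $\nu$ and treats the Markovian case. The Appendix contains a forward construction of solutions used in Sections \ref{sec4} and \ref{sec5}.

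\section{Setting and preliminaries}\label{sec2}

\subsection{L\'evy process and random measure}

Set $\sigma=1$ if $X$ has a Gaussian part and $\sigma=0$ otherwise. We work on the canonical space of pairs $\omega=(w,\mathrm n)$, where $w$ is the path of the standard Brownian motion $W$ and $\mathrm n$ is the configuration of the Poisson measure $N$ on $[0,T]\times\R_0$. If $\sigma=0$, the first coordinate and $Z$ are omitted. The filtration $(\ftn_t)$ is the augmented natural one. Let
\[
\mu:=\sigma\delta_0+\nu,\qquad M(dt,dx):=\sigma\,dW_t\,\delta_0(dx)+\tilde N(dt,dx).
\]
We combine $Z$ and $U$ into one process $V$ by $V_t(0)=Z_t$ and $V_t(x)=U_t(x)$ for $x\ne0$.

\subsection{Notation for BSDEs}

\begin{itemize}
\item $H:=L_2(\mu)$, with norm $\|\cdot\|$. For $\xi\in L_\infty$ let $\osc\xi:=\esssup\xi-\essinf\xi$.
\item A \emph{bound} is a Borel function $A:\R\to[0,\infty]$ with $\bar A:=\sup_{x\neq0}A(x)<\infty$. We write $[A]:=\{v\in H:|v|\le A\ \mu\text{-a.e.}\}$.
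\item $\I$ is the bound with $\I(0)=\infty$ and $\I=1$ on $\R_0$. We put $H_r:=[r\I]$ for $r>0$, and $H_b:=\bigcup_rH_r$. Thus $v\in H_r$ places no restriction on $v(0)$.
\item An \emph{It\^o process} is an adapted c\`adl\`ag process with $d\Delta_t=-b_t\,dt+h_t\,dM$. Here $b$ is progressively measurable with $\int_0^T|b_t|dt<\infty$ a.s., $h$ is predictable with $\E\int_0^T\|h_t\|^2dt<\infty$, and $h_t\,dM$ stands for $\int_\R h_t(x)M(dt,dx)$.
\item A \emph{bounded solution} of \eqref{bsde} is a pair $(Y,V)$ such that $Y$ is a bounded It\^o process, $dY_t=-f(t,Y_t,V_t)dt+V_t\,dM$ and $Y_T=\xi$.
\item For $\gamma>0$ and $v\in H_b$,
\[
j_\gamma(v):=\frac{\sigma\gamma}2v(0)^2+\frac1\gamma\int_{\R_0}\big(e^{\gamma v}-1-\gamma v\big)d\nu .
\]
This is nondecreasing in $\gamma$, and $c\,j_\gamma(v/c)=j_{\gamma/c}(v)$ for $c>0$.
\end{itemize}
An It\^o process does not jump at predictable times. If it takes values in a closed interval $J$, the compensation formula gives
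\begin{equation}\label{jump}
\Delta_{t-}+h_t(x)\in J\qquad\PP\otimes dt\otimes\nu\text{-a.e.}
\end{equation}
Hence $|Y|\le R$ implies $V\in H_{2R}$, and generators need only be defined on $H_b$.

\begin{assumption}\label{ass}
All generators $f:\Omega\times[0,T]\times\R\times H_b\to\R$ satisfy the following conditions.
\begin{enumerate}[label=($\mathcal A$\arabic*)]
\item\label{A1} \underline{Measurability and continuity:} $f(\cdot,\cdot,y,v)$ is progressively measurable, and $f(\omega,t,y,\cdot)$ is continuous on every $H_r$.
\item\label{A2} \underline{Dependence on $y$:} there are nonnegative $k,a\in L_1([0,T])$ with
\[
|f(t,0,0)|\le k(t),\qquad|f(t,y,v)-f(t,y',v)|\le a(t)|y-y'|.
\]
\item\label{A3} \underline{Comparison condition:} if $v(0)=v'(0)$ and $v\le v'$, then
\[
f(t,y,v)-f(t,y,v')\le\int_{\R_0}(v'-v)\,d\nu .
\]
\end{enumerate}
\end{assumption}

Condition \ref{A3} is (A$\gamma$) of \cite{GS}. If a function $G$ of $v$ satisfies it, so does $v\mapsto-G(w-v)$ for each $w$.

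\begin{defn}
A generator $F$ is \emph{autonomous} if it depends on $v$ only. It has a \emph{quadratic majorant} on a set $S$ if $F(v)\le C(1+\|v\|^2)$ on $S$ for some $C$. Its \emph{radii} are
\[
r^\pm:=\sup\{r>0:\pm F\text{ has a quadratic majorant on }H_r\},\qquad r^*:=r^+\wedge r^- .
\]
We call $F$ a \emph{principal part} of $f$ if for every $r$ there are $\ell_r\in L_1([0,T])$ and $K_r$ with
\begin{equation}\label{principal}
|f(t,0,v)-F(v)|\le\ell_r(t)+K_r\|v\|^2,\qquad v\in H_r .
\end{equation}
\end{defn}

Passing from $(\xi,f)$ to $(-\xi,-f(t,-y,-v))$ changes the sign of solutions and exchanges $r^+$ and $r^-$. We refer to this as \emph{reflection}.

\subsection{Bounds on Malliavin derivatives}

Since our bounds need not be square integrable, we define them through shifts. For a random variable $\xi$ and a Borel function $B:\R\to[0,\infty]$ we write $|D\xi|\le B$ if
\[
|\xi(w,\mathrm n+\delta_{(t,x)})-\xi(w,\mathrm n)|\le B(x)\qquad\PP\otimes dt\otimes\nu\text{-a.e.}
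\]
and, in case $\sigma=1$, for all $c\ne0$ and $s<t$,
\[
\Big|\xi\Big(w+c\int_0^\cdot\one_{]s,t]}(u)\,du,\ \mathrm n\Big)-\xi(w,\mathrm n)\Big|\le B(0)|c|(t-s)\qquad\text{a.s.}
\]
For $\xi\in\mathbb D_{1,2}$, both properties follow from $|D_{t,x}\xi|\le B(x)$, which is the hypothesis of \cite{GS}.

By the Mecke formula \cite[Theorem 4.1]{LP} and the Cameron--Martin theorem, preimages of null sets under these shifts are null. So the definition does not depend on the version of $\xi$, and $\osc\xi\le r$ implies $|D\xi|\le r\I$.

\subsection{Comparison results}

We use the Lipschitz case of \cite[Theorems 3.1 and 3.5]{GS0}.

\begin{thm}\label{lip}
Let $g,g'$ be generators that are defined for all $v\in H$, satisfy \ref{A1}--\ref{A3} there, and are uniformly Lipschitz in $v$. For $\xi,\xi'\in L_2$, the BSDEs with data $(\xi,g)$ and $(\xi',g')$ have unique square integrable solutions. If $\xi\le\xi'$ and $g\le g'$, then $Y\le Y'$.
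\end{thm}

Suppose instead that $|\xi-\xi'|\le c$ and $|g-g'|\le q(t)$, and that $g'$ has Lipschitz coefficient $a$ in $y$. Then
\begin{equation}\label{Gamma}
|Y-Y'|\le\Gamma(c,q):=c\,e^{\int_0^Ta(s)ds}+\int_0^Tq(t)\,e^{\int_0^ta(s)ds}dt .
\end{equation}
Indeed, let $\phi(t)=c+\int_t^T(q+a\phi)ds$, so that $\phi\le\Gamma(c,q)$. The process $Y'+\phi$ has terminal value $\xi'+c\ge\xi$ and generator $g'(t,y-\phi,v)+q+a\phi\ge g$. Hence $Y\le Y'+\phi$, and likewise $Y\ge Y'-\phi$.

The next two lemmas take the place of Theorem \ref{lip} for generators of arbitrary growth.

\begin{lemma}\label{exp}
Let $G:H_b\to\R$ satisfy \ref{A3}, and let $K>0$, $c\in\R$, $v\in H_b$. Define $v'$ by $v'(0)=v(0)$ and $v'=v\vee(-\frac1{2K})$ on $\R_0$. If $G(v')\le c+K\|v'\|^2$, then $G(v)\le c+j_{4K}(v)$.
\end{lemma}

\begin{proof}
By \ref{A3}, $G(v)\le c+\sigma Kv(0)^2+\int(Kv'^2+v'-v)d\nu$. Put $s=4Kv(x)$. The integrand, multiplied by $4K$, equals $s^2/4$ for $s\ge-2$ and $-1-s$ for $s<-2$. In both cases this is at most $e^s-1-s$, because $(e^s-1-s)/s^2$ is increasing and exceeds $1/4$ at $s=-2$.
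\end{proof}

\begin{lemma}[Maximum principle]\label{max}
Let $d\Delta_t=-b_tdt+h_t\,dM$ be a bounded It\^o process on $[s,T]$ with $\Delta_T\le0$. Suppose there are $\e,\gamma>0$ such that $b_t\le j_\gamma(h_t)$ for almost all those $(\omega,t)$ for which $h_t\le\e$ $\nu$-a.e. Then $\Delta\le0$.
\end{lemma}

\begin{proof}
Assume $m:=\esssup\sup_t\Delta_t>0$, and let $c:=(m-\e)^+<m$. By \eqref{jump}, $h_t\le\e$ holds $\nu$-a.e.\ on $\{\Delta_{t-}>c\}$. On this set the drift $\gamma e^{\gamma\Delta_{t-}}(j_\gamma(h_t)-b_t)$ of $e^{\gamma\Delta}$ is therefore nonnegative.

The function $\psi(y)=((y-e^{\gamma c})^+)^3$ is convex and $C^2$. By It\^o's formula, $\psi(e^{\gamma\Delta})$ is a bounded nonnegative submartingale. It vanishes at $T$, hence identically. So $\Delta\le c$, a contradiction.
\end{proof}

\section{Existence result and bounds}\label{sec3}

The following theorem combines the estimate of $V$ by comparison, from \cite{CN,GS}, with monotone stability as in \cite{Kob,BE,EMN}. For $A_\xi=A_f=\infty$ it is a variant of the known quadratic-exponential results. Under the assumptions of \cite[Theorem 3.4]{GS}, condition (b) holds automatically, and one recovers the existence statement of that theorem. We need it for the bounds between these two extremes.

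\begin{thm}\label{exist}
Let $\xi\in L_\infty$, and let $R>0$ satisfy $R\ge\Gamma(\|\xi\|_\infty,k)$. For Borel functions $A_\xi:\R\to[0,\infty]$ and $A_f:[0,T]\times\R\to[0,\infty]$ put
\[
A'(x):=\Gamma\big(A_\xi(x),A_f(\cdot,x)\big),\qquad A:=A'\wedge2R\,\I .
\]
Assume that for all $t$, $|y|\le R$ and $v\in[A]$,
\begin{enumerate}[label=\rm(\alph*)]
\item $|D\xi|\le A_\xi$ and $|Df(t,y,v)|\le A_f(t,\cdot)$;
\item $|f(t,y,v)|\le\ell(t)+K\|v\|^2$, with fixed $\ell\in L_1([0,T])$ and $K>0$.
\end{enumerate}
Then \eqref{bsde} has a bounded solution with $|Y|\le R$ and $V_t\in[A]$ a.e.
\end{thm}

\begin{proof}
{\bf Step 1} (Approximation) Let
\[
\hat f(t,y,v):=f\big(t,(-R)\vee y\wedge R,\,(-A)\vee v\wedge A\big).
\]
This generator is continuous on $\R\times H$ and satisfies \ref{A1}--\ref{A3}, (a) and (b) for all $(y,v)\in\R\times H$.

For $g:H\to[0,\infty[$ put $g_{[n]}(v):=\inf_w\{g(w)+n\|v-w\|\}$ and $g_{[\infty]}:=g$. For real-valued $g$ and $n,m\in\mathbb N\cup\{\infty\}$ define
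\[
\mathcal Tg:=(g^+)_{[n]}-(g^-)_{[m]} .
\]
The operator $\mathcal T$ is monotone, commutes with translations of $H$, and satisfies $-g^-\le\mathcal Tg\le g^+$. Moreover,
\begin{equation}\label{T}
g'\le g+c,\ \ c\ge0\quad\Longrightarrow\quad\mathcal Tg'\le\mathcal Tg+c .
\end{equation}
It suffices to check this for $g'=g+c$. If $g(v)$ and $g(v)+c$ are both $\ge0$ or both $\le0$, only one of the two infima contributes at $v$, and the claim is clear. Otherwise $\mathcal T(g+c)(v)\le g(v)+c\le\mathcal Tg(v)+c$.

Let $f^{n,m}(t,y,\cdot):=\mathcal T\hat f(t,y,\cdot)$. By \eqref{T} and separability of $H$, these generators inherit \ref{A1}, \ref{A2}, (a) and (b), with the same coefficients. They also inherit \ref{A3}: apply \eqref{T} to $\hat f(t,y,\cdot)\le\hat f(t,y,\cdot+h)+\int h\,d\nu$, where $h\ge0$ and $h(0)=0$. They increase in $n$, decrease in $m$, and are Lipschitz in $v$ when $n,m<\infty$.

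\smallskip
{\bf Step 2} (Bounds) Fix $n,m<\infty$, and let $(Y,V)$ be the solution for $(\xi,f^{n,m})$. The data $(0,f^{n,m}-f^{n,m}(\cdot,0,0))$ have the zero solution, so \eqref{Gamma} gives $|Y|\le R$. Hence $V\in H_{2R}$. It remains to show $|V|\le A'$.

Fix $t$, and write $\omega=(\omega',\omega'')$ for the noise on $[0,t]$ and its increments after $t$. For a.e.\ $\omega'$, the pair $(Y,V)(\omega',\cdot)$ solves the BSDE on $[t,T]$ with data $(\xi,f^{n,m})(\omega',\cdot)$, and its initial value is $Y_t(\omega')$. A shift supported in $[0,t]$ acts on $\omega'$ only. By (a), Fubini's theorem and separability, it changes these data by at most $A_\xi(x)$ and $A_f(\cdot,x)$, multiplied by the size of the shift if $x=0$. Therefore \eqref{Gamma} yields $|DY_t|\le A'$.

Now let $s<t$ and $E\in\ftn_s$. Let $C=\{0\}$ or $C\subset\R_0$, with $\int_C(1+A')d\mu<\infty$, and put $M_{s,t}:=M(]s,t]\times C)$. For $C\subset\R_0$ we use the Mecke formula, and for $C=\{0\}$ we differentiate the Cameron--Martin formula at $c=0$. In both cases,
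\[
|\E[\one_EY_tM_{s,t}]|\le\PP(E)(t-s)\int_CA'd\mu .
\]
On the other hand, with $b_u:=f^{n,m}(u,Y_u,V_u)$,
\[
\E[\one_EY_tM_{s,t}]=\E\Big[\one_E\int_s^t\!\!\int_CV_u\,d\mu\,du\Big]-\E\Big[\one_EM_{s,t}\int_s^tb_u\,du\Big].
\]
The last term is at most $\sqrt{(t-s)\mu(C)}\int_s^t\|b_u\|_{L_2(\PP)}du$ in absolute value, and this integral is finite. We apply both relations on the intervals of a partition of $]s,t]$, sum, and let the mesh tend to zero. This gives
\[
\Big|\E\Big[\one_E\int_s^t\!\!\int_CV_u\,d\mu\,du\Big]\Big|\le\PP(E)(t-s)\int_CA'd\mu .
\]
As $V$ is predictable, a monotone class argument shows $|V|\le A'$ a.e.

\smallskip
{\bf Step 3} (Uniform estimates) Let $n,m\le\infty$, and let $(Y,V)$ be a solution for $(\xi,f^{n,m})$ with $|Y|\le R$. Put $\gamma:=4K$ and $L_t:=\int_0^t\ell(s)ds$. Lemma \ref{exp} gives
\[
\pm f^{n,m}(t,y,v)\le\ell(t)+j_\gamma(\pm v),\qquad v\in H_b .
\]
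Thus both processes $e^{\gamma(\pm Y+L)}$ are submartingales. The drift of $e^{2\gamma(Y+L)}$ is at least
\[
2\gamma e^{2\gamma(Y+L)}(j_{2\gamma}-j_\gamma)(V)=e^{2\gamma(Y+L)}\Big(\sigma\gamma^2V(0)^2+\int_{\R_0}(e^{\gamma V}-1)^2d\nu\Big)\ge c\|V\|^2 .
\]
Hence $\E[\int_t^T\|V_s\|^2ds\,|\,\ftn_t]\le C$, and so $\E(\int_0^T\|V_s\|^2ds)^2\le2C^2$, with $C$ independent of $n,m$. By (b), the random variables $\int_0^T|f^{n,m}(s,Y_s,V_s)|ds$ are bounded in $L_2$.

\smallskip
{\bf Step 4} (Passage to the limit) Fix $m<\infty$, and write $(Y^n,V^n)$ for the solutions from Step 2 and $b^n$ for their generator values. By Theorem \ref{lip}, $Y^n$ converges monotonically to a process $Y$. We prove uniform convergence by an argument familiar from reflected BSDEs \cite{HO}.

One of the two sequences $-e^{\gamma(\pm Y^n+L)}$ is an increasing sequence of uniformly bounded c\`adl\`ag supermartingales. The limit of such a sequence is c\`adl\`ag \cite[VI.18]{DM}. So $Y$ is c\`adl\`ag, and both $e^{\gamma(\pm Y+L)}$ are submartingales.

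At a predictable time $\tau$ we have $Y^n_\tau=Y^n_{\tau-}$, so $Y_\tau$ is $\ftn_{\tau-}$-measurable. Predictable stopping of the two submartingales gives $\pm Y_{\tau-}\le\pm Y_\tau$. Thus $Y_{\tau-}=Y_\tau=\lim_nY^n_{\tau-}$. By the predictable section theorem, a.s.\ $Y^n_{t-}\to Y_{t-}$ for all $t$. Dini's theorem for c\`adl\`ag functions now shows $\sup_t|Y^n_t-Y_t|\to0$ a.s.

By It\^o's formula and Step 3,
\[
\E\int_0^T\|V^n_t-V^l_t\|^2dt\le2\,\E\Big[\sup_t|Y^n_t-Y^l_t|\int_0^T|b^n_t-b^l_t|\,dt\Big]\to0\qquad(n,l\to\infty).
\]
Along a subsequence, $V^n_t\to V_t\in[A]$ a.e.\ and $\E\int_0^T\sup_n\|V^n_t\|^2dt<\infty$. The continuous functions $f^{n,m}(t,\cdot,\cdot)$ converge monotonically to the continuous function $f^{\infty,m}(t,\cdot,\cdot)$, hence uniformly on compact sets. By (b) and dominated convergence, $(Y,V)$ solves the BSDE with generator $f^{\infty,m}$.

These solutions decrease in $m$. Repeating the argument for $m\to\infty$ gives a solution for $\hat f$ with $|Y|\le R$ and $V\in[A]$. Along this solution $\hat f=f$.
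\end{proof}

For autonomous generators and square integrable bounds, condition (b) costs nothing. No local Lipschitz condition is needed, and neither is the special structure with the factor $1\wedge|x|$ used in \cite{GS}.

\begin{lemma}\label{box}
An autonomous generator $F$ is bounded on $[A]$ for every bound $A\in H$.
\end{lemma}

\begin{proof}
Let $r>\bar A$. The set $\{v:|v(0)|\le A(0),\ v=A\text{ on }\R_0\}$ is compact, so $F$ is bounded on a $\delta$-neighbourhood of it in $H_r$. Choose $E\subset\R_0$ with $\nu(E)<\infty$ and $2\|A\one_{\R_0\setminus E}\|<\delta$. For $v\in[A]$, let $v'=A$ on $E$ and $v'=v$ elsewhere. Then $v'$ lies in that neighbourhood, and \ref{A3} gives $F(v)\le F(v')+2\int_EA\,d\nu$. The lower bound follows by reflection.
\end{proof}

\section{Necessity and the classification of generators}\label{sec4}

We now state the two main results.

\begin{thm}\label{main}
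Let $f$ have a principal part $F$ with radii $r^\pm$. Then \eqref{bsde} has a bounded solution for every $\xi\in L_\infty$ if and only if $r^+=r^-\in\{0,\infty\}$. More precisely:
\begin{enumerate}[label=\rm(\roman*)]
\item If $r^*=\infty$, every $\xi\in L_\infty$ has a bounded solution. If $f=F$, this holds for every $\xi$ with $\osc\xi<r^*$, whatever the value of $r^*$.
\item Let $r^*<r<\infty$ and $r^+\vee r^->0$. For every $\xi_0\in L_\infty$ there is a $\zeta$ of constant sign with $|\zeta|\le r$ such that no terminal value in some $L_\infty$-neighbourhood of $\xi_0+\zeta$ has a bounded solution.
\item If $r^+=r^-=0$, then for all $\xi\in L_\infty$ and $y\in\R$ there is a bounded solution with $Y_0=y$.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Let $F$ be autonomous with $r^*>0$ or $r^+\vee r^-=\infty$, and let $A$ be a bound. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
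\item For every $\lambda\in\,]0,1[$, every $\xi\in L_\infty$ with $|D\xi|\le\lambda A$ has a bounded solution.
\item For every $\lambda\in\,]0,1[$, the function $|F|$ has a quadratic majorant on $[\lambda A]$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rems}
\begin{enumerate}[label=(\roman*)]
\item By Lemma \ref{exp}, $r^*=\infty$ holds if and only if on every $H_r$ one has
\[
-C-j_\gamma(-v)\le F(v)\le C+j_\gamma(v)
\]
for some $C,\gamma$. This is the local form of the structure condition of \cite{EMN,FT}. By Theorem \ref{main}, it is necessary for unique solvability for all bounded $\xi$.
\item If $r^*=0<r^+\vee r^-$, Theorem \ref{main}(ii) says that the solvable terminal values are nowhere dense in $L_\infty$.
\item A convex $F$ has $r^-=\infty$, since convexity and continuity at $0$ give $F(v)\ge-C(1+\|v\|)$ on $H_r$. So Theorem \ref{sharp} covers all convex and all concave generators, as well as all those bounded from one side.
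\end{enumerate}
\end{rem}

Both theorems rest on the next proposition. It says that a payoff on an event of arbitrarily small probability can raise $Y_{T-}$ by a fixed amount everywhere. As in \cite{DHB}, the superquadratic directions are placed on short intervals accumulating at $T$. The argument there uses convex duality, which we replace by Lemma \ref{max}.

\begin{prop}\label{non}
Let $f$ have a principal part $F$ with $r^->0$. Let $A$ be a bound such that $F$ has no quadratic majorant on $[A]$. Let $1<\theta\le2$ and $\eta:=(\theta-1)^2/4$. For every $\delta>0$ there is a random variable $\zeta$ with
\[
0\le\zeta\le\bar A+\theta-1,\qquad|D\zeta|\le\theta A,\qquad\PP(\zeta>0)\le\delta,
\]
and with the following property. If $m\in\R$ and $\xi\ge m+\zeta$ has a bounded solution, then $\xi\ge m+\eta$ a.s. In particular, $\zeta$ has no bounded solution if $\delta<1$.
\end{prop}

\begin{proof}
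Fix $\e>0$ with $2\e<r^-$. Let $r:=\bar A+\e$, take $\ell_r$ and $K_r$ from \eqref{principal}, and put
\[
\Phi(w):=F(w)-1-2K_r\|w\|^2,\qquad\mathcal W:=\{w\in[A]:w\ge-\e\text{ on }\R_0\}.
\]

{\bf Step 1} (A lower bound for the generator) Let $Y$ be a bounded process, and set $\ell:=\ell_r+a\|Y\|_\infty$. We claim that for every $w\in\mathcal W$ there is a $\gamma$ such that
\begin{equation}\label{lower}
f(t,Y_t,w-h)\ge\Phi(w)-\ell(t)-j_\gamma(h)\qquad\text{for all }h\in H_b\text{ with }h\le\e\text{ on }\R_0 .
\end{equation}
Suppose $v\ge-2\e$ on $\R_0$, and let $\tilde v\in H_{2\e}$ be obtained by cutting $v$ at height $2\e$ on $\R_0$. By \ref{A3} and $2\e<r^-$,
\[
F(v)\ge F(\tilde v)-\|v\|^2/(2\e)\ge-C(1+\|v\|^2).
\]
This applies to $v=w-h$ with $h\in H_\e$. We use it for $\|h\|$ bounded away from zero, and we use continuity of $F$ at $w$ for small $\|h\|$. This gives a constant $K$, depending on $w$, with
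\[
F(w-h)\ge F(w)-1-K\|h\|^2,\qquad h\in H_\e .
\]
We may assume $K\ge1/(2\e)$. By \eqref{principal} and \ref{A2}, the function $G(h):=-f(t,Y_t,w-h)$ satisfies
\[
G(h)\le-\Phi(w)+\ell(t)+(K+2K_r)\|h\|^2,\qquad h\in H_\e .
\]
As $G$ also satisfies \ref{A3}, Lemma \ref{exp} yields \eqref{lower}.

\smallskip
{\bf Step 2} (Construction of $\zeta$) Choose $v_n\in[A]$ with $F(v_n)/(1+\|v_n\|^2)\to\infty$. Replacing $v_n$ by $v_n\vee(-\e)$ on $\R_0$ does not increase the norm, and by \ref{A3} it lowers $F(v_n)$ by at most $\|v_n\|^2/\e$. So we may assume $v_n\in\mathcal W$ and $\Phi(v_n)/(1+\|v_n\|^2)\to\infty$.

Let $c:=(\theta-1)/2$, so that $\eta=c^2\le c$. Put $\delta_n:=(c+\eta)/\Phi(v_n)$. After passing to a subsequence,
\[
\delta_n>0,\qquad\sum_n\delta_n\le T,\qquad\sum_n\delta_n\|v_n\|^2\le\delta\eta^2/\theta^2 .
\]
Let $t_n:=T-\sum_{i\ge n}\delta_i$ and $M^n_t:=\int_{t_n}^tv_n\,dM$ for $t\in[t_n,t_{n+1}]$. Define
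\[
\zeta:=\Big(\theta\sup_n\sup_{t_n\le t\le t_{n+1}}M^n_t-\eta\Big)^+\wedge(\bar A+c+\eta).
\]
Doob's inequality gives $\PP(\zeta>0)\le\delta$. Each $M^n_t$ is the integral of a deterministic function dominated by $A$, so $|DM^n_t|\le A$. The supremum may be taken over countably many times, and therefore $|D\zeta|\le\theta A$.

\smallskip
{\bf Step 3} (Comparison) Let $(Y,V)$ be a bounded solution with $\xi\ge m+\zeta$. Fix $n$, and put
\[
\tau:=\inf\{t\in[t_n,t_{n+1}]:|M^n_t|\ge c\}\wedge t_{n+1},\qquad S_t:=\eta+M^n_{t\wedge\tau}-\Phi(v_n)(t\wedge\tau-t_n).
\]
Since $|M^n_{t\wedge\tau}|\le c+\bar A$, the process $S$ is bounded on $[t_n,T]$. We check that $S_T\le\zeta$.
\begin{itemize}
\item If $M^n_\tau\le-c$, then $S_T\le\eta-c\le0$.
\item If $|M^n_\tau|<c$, then $\tau=t_{n+1}$ and $S_T\le\eta+c-\Phi(v_n)\delta_n=0$.
\item If $M^n_\tau\ge c$, then $S_T\le\eta+M^n_\tau$. This is at most $\bar A+c+\eta$. It is also at most $\theta M^n_\tau-\eta$, because $(\theta-1)c=2\eta$.
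\end{itemize}
Consequently the process
\[
\Delta_t:=m+S_t-Y_t-\int_t^T\big(\ell(s)+|\Phi(0)|\big)ds,\qquad t\in[t_n,T],
\]
satisfies $\Delta_T\le0$. With $w_t:=v_n\one_{\{t\le\tau\}}$, its coefficients are $h_t=w_t-V_t$ and
\[
b_t=\Phi(v_n)\one_{\{t\le\tau\}}-|\Phi(0)|-\ell(t)-f(t,Y_t,V_t)\le\Phi(w_t)-\ell(t)-f(t,Y_t,w_t-h_t).
\]
The process $w$ takes only the two values $v_n,0\in\mathcal W$. By \eqref{lower}, Lemma \ref{max} applies and gives $\Delta\le0$. At $t=t_n$ this reads
\[
Y_{t_n}\ge m+\eta-\int_{t_n}^T\big(\ell(s)+|\Phi(0)|\big)ds .
\]
The integrand does not depend on $n$, and $t_n\uparrow T$. Hence $\xi=Y_{T-}\ge m+\eta$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $r^*=\infty$, apply Theorem \ref{exist} with $A_\xi=A_f=\infty$. If $f=F$, apply it with $a=0$, $A_f=0$ and $A_\xi=r\I$, where $\osc\xi<r<r^*$.

(ii) By reflection we may assume $r^+\le r^-$, and then $r^->0$. Choose $r'\in\,]r^+,r[$ and $\theta\in\,]1,2]$ with $r'+\theta-1\le r$. Let $m_0:=\essinf\xi_0$. Take $\zeta$ from Proposition \ref{non}, with $A=r'\I$ and $0<\delta<\PP(\xi_0<m_0+\eta/3)$.

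Suppose $\|\xi-\xi_0-\zeta\|_\infty\le\eta/3$. Then $\xi\ge m_0-\eta/3+\zeta$, so a bounded solution would force $\xi\ge m_0+2\eta/3$. This fails on the event $\{\xi_0<m_0+\eta/3,\ \zeta=0\}$, which has positive probability.

(iii) Since $\ftn_{T-}=\ftn_T$, we can choose $0=t_0<t_1<\dots\uparrow T$ such that $\zeta_n:=\E[\xi|\ftn_{t_n}]$ satisfies $\sum_n\E|\zeta_n-\xi|<\infty$. For $0<\e\le1$ and either sign there is an $h\in H_\e$ with $\pm F(h)\ge(\e^{-1}+K_1)(1+\|h\|^2)$. By \eqref{principal},
\[
\pm f(t,0,h)\ge(1+\|h\|^2)/\e-\ell_1(t),
\]
and $f(\cdot,0,h)$ is integrable. Lemma \ref{steer}(a) gives the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{exist}, with $a=0$, $A_f=0$ and $A_\xi=\lambda A$, shows that (ii) implies (i).

If (ii) fails, we may assume by reflection that $F$ has no quadratic majorant on some $[\lambda A]$ with $\lambda<1$. Then $r^+<\infty$, so the hypothesis gives $r^->0$. Proposition \ref{non}, applied to $\lambda A$ with $\theta\lambda<1$ and $\delta=1/2$, shows that (i) fails.
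\end{proof}

\section{Convex generators}\label{sec5}

For uniqueness we use the $\theta$-difference of Briand and Hu \cite{BH}; see \cite{GLX} for a version with jumps. Those proofs use a global growth bound. Because of Lemma \ref{max}, a bound for small jumps is enough, however large $\xi$ is. Concave generators are covered by reflection.

\begin{thm}\label{unique}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $f$ be convex in $v$ and have a principal part with $r^+>0$. Then every $\xi\in L_\infty$ has at most one bounded solution.
\item Let $f=F$ be autonomous and convex. Let $A$ be a bound such that $F$ has a quadratic majorant on $[\lambda A]$ for all $\lambda>0$. If $(Y,V)$ and $(Y',V')$ are bounded solutions with terminal values $\xi,\xi'$ and $V,V'\in[A]$, then $Y-Y'\le\esssup(\xi-\xi')$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider two bounded solutions, and let $\rho(t):=\|\sup_{s\ge t}|Y_s-Y'_s|\,\|_\infty$. For $0<\theta<1$ put $h:=V-\theta V'$ and $w:=h/(1-\theta)$. By convexity and \ref{A2},
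\[
f(t,Y_t,V_t)-\theta f(t,Y'_t,V'_t)\le a(t)\rho(t)+(1-\theta)f(t,Y'_t,w_t).
\]

In case (i), fix $0<r<r^+$. There are $\ell\in L_1([0,T])$ and $K\ge1/(2r)$ with $f(t,Y'_t,\cdot)\le\ell(t)+K\|\cdot\|^2$ on $H_r$. By Lemma \ref{exp},
\begin{equation}\label{theta}
(1-\theta)f(t,Y'_t,w_t)\le(1-\theta)\ell(t)+j_{4K/(1-\theta)}(h_t)
\end{equation}
whenever $h_t\le(1-\theta)r$ on $\R_0$.

In case (ii), we have $w_t\in[2A/(1-\theta)]$. The quadratic majorant and continuity at $0$ give $F\le|F(0)|+1+K\|\cdot\|^2$ on this set, with $K$ depending on $\theta$. So \eqref{theta} holds with $\ell=|F(0)|+1$.

In both cases $\ell$ does not depend on $\theta$, and Lemma \ref{max} yields
\[
Y_t-\theta Y'_t\le\esssup(\xi-\theta\xi')+\int_t^T\big(a\rho+(1-\theta)\ell\big)ds .
\]
Let $\theta\uparrow1$. As $a=0$ in (ii), this proves (ii). In (i) we exchange the two solutions and obtain $\rho(t)\le\int_t^Ta\rho\,ds$, so $\rho=0$. Thus $Y=Y'$, and hence $V=V'$.
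\end{proof}

Let $\mathcal C$ be the set of $\xi\in L_\infty$ with $|D\xi|\le A$ for some bound $A\in H$. It contains the terminal values of \cite{GS}, and all bounded measurable functionals of $X$ that are Lipschitz for the supremum norm. Its closure $\overline{\mathcal C}$ in $L_\infty$ therefore contains every bounded Borel functional of $X$ that is uniformly continuous for this norm. (The approximating inf-convolutions are universally measurable.)

For Brownian motion, \cite{DHB} obtains solutions for continuous Markovian data, and Cheridito and Stadje \cite{CS} obtain supersolutions for uniformly continuous path functionals. We obtain solutions for every L\'evy process, although we do not claim that they are minimal.

\begin{thm}\label{cont}
Let $F$ be autonomous and convex, of arbitrary growth. Every $\xi\in\overline{\mathcal C}$ has a bounded solution, and it has infinitely many if $r^+=0$. Consequently, bounded solutions are unique for all $\xi\in L_\infty$ if and only if $r^+>0$, and they exist for all $\xi\in L_\infty$ if and only if $r^+=\infty$.
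\end{thm}

\begin{proof}
Recall from Remark \ref{rems}(iii) that $r^-=\infty$. The last sentence of the theorem follows from the first assertion and Theorems \ref{main} and \ref{unique}(i).

\smallskip
{\bf Step 1} Let $r^+>0$, and fix $r$ with $0<2r<r^+$. Choose $\xi_0\in\mathcal C$ with $\osc(\xi-\xi_0)\le r$ and $|D\xi_0|\le A_0\in H$. Then $|D\xi|\le A:=A_0+r\I$. Every $v\in[A]$ splits as $v_1+v_2$ with $v_1\in[A_0]$, $v_2\in H_r$ and $|v_2|\le|v|$. By Lemma \ref{box},
\[
F(v)\le\tfrac12F(2v_1)+\tfrac12F(2v_2)\le C(1+\|v\|^2).
\]
So Theorem \ref{exist} applies.

\smallskip
{\bf Step 2} Let $r^+=0$. For $n\ge0$ choose $\xi_n\in\mathcal C$ with $\|\xi_n-\xi-4^{1-n}\|_\infty\le4^{-n}$. By Theorem \ref{exist} and Lemma \ref{box}, $\xi_n$ has a bounded solution $(Y^n,V^n)$ with $V^n\in[A_n]$ for a bound $A_n\in H$. Theorem \ref{unique}(ii) gives
\begin{equation}\label{gap}
4^{-n}\le Y^n-Y^{n+1}\le5\cdot4^{-n}.
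\end{equation}

Let $C_n:=\sup_{v\in[A_n]}(|F(v)|+\|v\|^2)$. Choose $0=t_0<t_1<\dots\uparrow T$ with $C_n(T-t_n)\le4^{-n}$ for $n\ge1$. Put $\hat V:=V^n$ on $]t_n,t_{n+1}]$, and
\[
\hat Y_t:=-\int_0^tF(\hat V_s)ds+\int_0^t\hat V_s\,dM,\qquad t\in[0,T].
\]
On $[t_n,t_{n+1}]$ the difference $Y^n-\hat Y$ is constant in time; call it $\zeta_n$. Since $\zeta_0$ is deterministic and $\zeta_n-\zeta_{n+1}$ obeys the bounds \eqref{gap}, the $\zeta_n$ are uniformly bounded, and so is $\hat Y$. By the choice of $t_n$, we have $Y^n_{t_n}-\xi_n\to0$ in $L_2$. Hence $\zeta_n\to\xi-\hat Y_T$.

Define $g(t,h):=F(\hat V_t+h)-F(\hat V_t)$. For fixed $h\in H_b$ this is bounded on $]t_n,t_{n+1}]$ by Lemma \ref{box}, and convexity gives $g(t,h)\ge2F(h/2)-2C_n$ there. As $r^+=0$, the hypotheses of Lemma \ref{steer}(b) hold. For each $y\ge\zeta_0$ we obtain a bounded solution $(Y,V)$ for the data $(\xi-\hat Y_T,g)$ with $Y_0=y$. Then $(\hat Y+Y,\hat V+V)$ is a bounded solution for $(\xi,F)$ with initial value $y$.
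\end{proof}

\section{Critical growth and the L\'evy measure}\label{sec6}

We now compute the thresholds for the model generators of \cite{GS},
\begin{equation}\label{model}
F(v)=\varphi\Big(\int_{\R_0}v\kappa\,d\nu\Big),\qquad\kappa(x):=1\wedge|x| .
\end{equation}
They satisfy Assumption \ref{ass} whenever $\varphi$ is continuous and nondecreasing. If $\int\kappa\,d\nu<\infty$, then $F$ is bounded on every $H_r$, so any growth of $\varphi$ is admissible. Otherwise the answer depends on the tail $\bar\nu(s):=\nu(|x|>s)$ as $s\downarrow0$.

\begin{thm}\label{tails}
\begin{enumerate}[label=\rm(\roman*)]
\item Let $\varphi(u)=(u^+)^p$ with $p>2$. If $\bar\nu(s)=O(s^{-p/(p-1)})$, every $\xi\in L_\infty$ has exactly one bounded solution. Otherwise the solvable $\xi$ are nowhere dense in $L_\infty$, and $\xi=0$ has infinitely many bounded solutions.
\item For the same $\varphi$ and $0\le\vartheta<1$, let $A=\kappa^\vartheta$ on $\R_0$ and $A(0)=\infty$. All $\xi\in L_\infty$ that satisfy $|D\xi|\le\lambda A$ for some $\lambda$ have a bounded solution if and only if
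\[
\bar\nu(s)=O(s^{-\beta}),\qquad\beta:=\frac{p+\vartheta(p-2)}{p-1}.
\]
\item Let $\varphi(u)=e^u$ and $s\bar\nu(s)\to c\in\,]0,\infty[$. Then $r^*=r^+=1/c$, and bounded solutions are unique. For the Cauchy process, $\nu(dx)=dx/(\pi x^2)$, they exist for all $\xi$ with $\osc\xi\le r$ if and only if $r\le\pi/2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $A$ be as in (ii), $v\in[\lambda A]$ and $0<s\le1$. Splitting the integral at $|x|=s$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{split}
\int_{\R_0}|v|\kappa\,d\nu\le\lambda\int_{|x|>s}\kappa^{1+\vartheta}d\nu+\|v\|\Big(2\int_0^st\bar\nu(t)dt\Big)^{1/2},
\end{equation}
where
\[
\int_{|x|>s}\kappa^{1+\vartheta}d\nu=s^{1+\vartheta}\bar\nu(s)+(1+\vartheta)\int_s^1t^\vartheta\bar\nu(t)dt .
\]

(ii) Put $d:=(1-\vartheta)/(p-1)>0$. Then $\beta=1+\vartheta+d=2\vartheta+pd<2$. Suppose $\bar\nu(s)=O(s^{-\beta})$, and choose $s$ with $s^{-pd}=1+\|v\|^2$. Both terms in \eqref{split} are then $O(s^{-d})$. So $0\le F(v)\le C(1+\|v\|^2)$ on $[\lambda A]$, and Theorem \ref{exist} applies.

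Conversely, suppose $L:=s^\beta\bar\nu(s)\to\infty$ along a sequence $s\downarrow0$. The functions $v=\lambda s^\vartheta\one_{\{|x|>s\}}$ belong to $[\lambda A]$ and satisfy
\[
F(v)\ge\lambda^pL^ps^{-pd},\qquad\|v\|^2=\lambda^2Ls^{-pd}.
\]
So $F$ has no quadratic majorant on any $[\lambda A]$, and Proposition \ref{non} applies.

(i) For $\vartheta=0$ we have just shown that $r^+=\infty$ if the tail condition holds and $r^+=0$ otherwise. Now use Theorems \ref{main} and \ref{cont}.

(iii) Take $\vartheta=0$ and $s^{-1}=1+\|v\|^2$ in \eqref{split}. The second term is bounded, and $\int_{|x|>s}\kappa\,d\nu=(c+o(1))\log(1/s)$. Hence $F$ has a quadratic majorant on $H_\lambda$ if $\lambda c<1$. For $v=\lambda\one_{\{|x|>s\}}$ we have $F(v)=s^{-\lambda c+o(1)}$ and $\|v\|^2=O(1/s)$, so it has none if $\lambda c>1$.

In the Cauchy case, $\int_{|x|>s}\kappa\,d\nu=\frac2\pi(1+\log(1/s))$, so there is a quadratic majorant on $H_{\pi/2}$ too. The claims follow from Theorems \ref{exist}, \ref{main}(ii) and \ref{unique}(i).
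\end{proof}

\begin{rem}
Let $\bar\nu(s)\asymp s^{-\alpha}$ with $1<\alpha<2$, as for stable and tempered stable processes. No assumption on $D\xi$ is needed up to and including the power $p=\alpha/(\alpha-1)$. For larger $p$, a bound $|D_{t,x}\xi|\le\lambda\kappa(x)^\vartheta$ suffices exactly when
\[
\vartheta\ge\frac{p(\alpha-1)-\alpha}{p-2}.
\]
This exponent is smaller than $\alpha-1$, whereas \cite{GS} requires $\vartheta>\alpha/2$.
\end{rem}

We end with terminal values $g(X_T)$, which correspond to partial differential-integral equations. By Theorem \ref{cont}, a bounded uniformly continuous $g$ is solvable for every power $p$. For bounded measurable $g$, the critical exponent is the same as for general $\xi$.

\begin{thm}
Let $X$ be the symmetric stable process with $\nu(dx)=|x|^{-1-\alpha}dx$, $1<\alpha<2$. Let $F$ be given by \eqref{model} with $\varphi(u)=(u^+)^p$ and $p>\alpha/(\alpha-1)$. There is an open set $O\subset\R$ such that $\xi=\one_O(X_T)$ has no bounded solution.
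\end{thm}

\begin{proof}
Let $\mathfrak L$ be the generator of $X$, and put $\mathfrak B\phi(y):=\int(\phi(y+x)-\phi(y))|x|^{-\alpha}dx$.

\smallskip
{\bf Step 1} (Periodic profiles) Take smooth $\psi,\chi:\R\to[0,1]$, where $\psi\ne0$ is supported in $]-1,1[$, and $\chi$ is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. For $|y|\ge2$,
\[
\mathfrak B\psi(y)\ge c(1+|y|)^{-\alpha},\qquad|\mathfrak B\chi(y)|\le C(1+|y|)^{-\alpha}.
\]
Put $\eta:=c/(2C)$. For $P\ge8$ and $0\le s\le\eta$ define
\[
\Psi_s(y):=s+\sum_{i\in\mathbb Z}(\psi-s\chi)(y-iP),\qquad\rho_P(y):=\operatorname{dist}(y,P\mathbb Z).
\]
Then $\Psi_0\le\one_{\{\rho_P<1\}}$, and $\Psi_s=s$ on $\{\rho_P>3\}$. Also $0\le\partial_s\Psi_s\le\one_{\{\rho_P>2\}}$. Summing the estimates above gives $\mathfrak B\Psi_s\ge2c_P>0$ on $\{\rho_P\ge2\}$, uniformly in $s$.

\smallskip
{\bf Step 2} (Subsolutions) For small $\e>0$ put
\[
K:=1+\e^{-\alpha}\sup_{s\le\eta}\|\mathfrak L\Psi_s\|_\infty,\qquad\delta:=\eta\,(c_P\e^{1-\alpha})^{-p}.
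\]
Since $p(\alpha-1)>\alpha$, we have $K\delta\to0$ as $\e\to0$. On $[T-\delta,T]$ let
\[
w(t,y):=\Psi_{s(t)}(y/\e)-K(T-t),\qquad s(t):=\eta(T-t)/\delta,
\]
and $u_{t,y}:=w(t,y+\cdot)-w(t,y)$. The kernels $\kappa(x)|x|^{-1-\alpha}$ and $|x|^{-\alpha}$ differ by an integrable function, so
\[
\int u_{t,y}\,\kappa\,d\nu=\e^{1-\alpha}\,\mathfrak B\Psi_{s(t)}(y/\e)+O(1).
\]
For small $\e$ this gives $F(u_{t,y})\ge\eta/\delta$ wherever $\rho_P(y/\e)\ge2$. As $F\ge0$, it follows that
\[
\partial_tw+\mathfrak Lw+F(u_{t,y})\ge1\qquad\text{on }[T-\delta,T]\times\R .
\]

Let $(Y,V)$ be a bounded solution with $\xi\ge\one_{\{\rho_P(X_T/\e)<1\}}$, and put $\Delta_t:=w(t,X_t)-Y_t$. Then $\Delta_T\le0$ and $h_t=u_{t,X_{t-}}-V_t$. The function $\varphi$ is convex and nondecreasing, and $\int u_{t,y}\kappa\,d\nu$ is bounded for fixed $\e$. Hence, for some $C'$ and $\gamma$,
\[
b_t\le F(u_{t,X_{t-}})-F(V_t)-1\le C'\|h_t^+\|-1\le j_\gamma(h_t).
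\]
Lemma \ref{max} gives
\begin{equation}\label{markov}
Y_{T-\delta}\ge\eta-K\delta\qquad\text{on }\{\rho_P(X_{T-\delta}/\e)>3\}.
\end{equation}

\smallskip
{\bf Step 3} (The set $O$) As $\e\to0$, the law of $X_t/\e$ modulo $P$ converges to the uniform law, uniformly in $t\in[T/2,T]$, as one sees from its Fourier coefficients. For $n\ge1$ take $P_n:=2^{n+4}$. Choose $\e_n$ so small that Step 2 applies, $\delta_n\le T/2$, $K_n\delta_n\le1/n$, and
\[
\PP\big(\rho_{P_n}(X_t/\e_n)\le3\big)\le7/P_n,\qquad t\in[T/2,T].
\]
Let $O:=\bigcup_n\{y:\rho_{P_n}(y/\e_n)<1\}$. Then $\PP(X_T\in O)\le7/16$. If $\one_O(X_T)$ had a bounded solution, \eqref{markov} and the Borel--Cantelli lemma would give $\one_O(X_T)=Y_{T-}\ge\eta$ a.s., a contradiction.
\end{proof}

\appendix
\section{Appendix}
\subsection*{Steering a solution to a prescribed limit}

The construction below develops the non-uniqueness argument of \cite{DHB}, in which a superquadratic drift outruns the noise. Aiming at successive approximations of the terminal value goes back to Dudley \cite{Dud}. With jumps a target cannot be hit exactly, so the overshoot has to be controlled.

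Let $g$ satisfy \ref{A1} and \ref{A2}, and let $\ell\ge k$ be integrable. Let $0=t_0<t_1<\dots\uparrow T$. Let $\zeta_n$ be $\ftn_{t_n}$-measurable and uniformly bounded, with $\sum_n|\zeta_{n+1}-\zeta_n|<\infty$ a.s.\ and limit $\zeta$. We consider the following two conditions, one for each sign.
\begin{itemize}
\item[(S$\pm$)] For all $n$ and $\e\in\,]0,1]$ there is an $h\in H_\e$ such that, on $]t_n,t_{n+1}]$, the function $g(\cdot,0,h)$ is a.s.\ integrable and $\pm g(t,0,h)\ge(1+\|h\|^2)/\e-\ell(t)$.
\end{itemize}

\begin{lemma}\label{steer}
The BSDE with data $(\zeta,g)$ has a bounded solution with $Y_0=y$ in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm(S$+$)} and {\rm(S$-$)} hold, and $y\in\R$;
\item {\rm(S$+$)} holds, $\ell=a=0$, $y\ge\zeta_0$, and $\zeta_n-\zeta_{n+1}\ge4^{-n}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1} (Construction) Put $\e_n:=4^{-n}$ and $z:=\sup_n\|\zeta_n\|_\infty$, and let
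\[
B:=\Big(|y|+z+3+\int_0^T\ell\,dt\Big)e^{\int_0^Ta\,dt},\qquad Q_n:=\int_{t_n}^{t_{n+1}}(\ell+aB)dt .
\]
Choose $0<\e'_n\le\e_n$ with
\begin{equation}\label{choice}
\e'_n(2B+3+Q_n)<\min\{t_{n+1}-t_n,\ \e_n^3\},
\end{equation}
and let $h_n^\pm$ be given by (S$\pm$) for $n$ and $\e_n'$.

We solve $dY_t=-g(t,Y_t,V_t)dt+V_t\,dM$ forwards from $Y_0=y$. This is possible pathwise by \ref{A2}. Given $Y_{t_n}$, let $s_n$ be the sign of $Y_{t_n}-\zeta_n$. Put $h_n:=h_n^\pm$ if $s_n=\pm1$ and $h_n:=0$ if $s_n=0$, and let $M^n_t:=\int_{t_n}^th_n\,dM$. We use $V=h_n$ up to the time
\[
\tau_n:=\inf\{t\ge t_n:\ s_n(Y_t-\zeta_n)\le0\ \text{ or }\ |M^n_t|\ge\e_n\}\wedge t_{n+1},
\]
and $V=0$ on $]\tau_n,t_{n+1}]$. The jumps are at most $\e_n$ in size, so
\begin{equation}\label{over}
|M^n_t|\le2\e_n,\qquad s_n(Y_t-\zeta_n)\ge-\e_n\qquad\text{on }[t_n,\tau_n].
\end{equation}
In case (b), $Y$ is constant on $[\tau_n,t_{n+1}]$. By induction, $Y_{t_{n+1}}\ge\zeta_n-\e_n\ge\zeta_{n+1}$, so $h_n^-$ is never needed.

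\smallskip
{\bf Step 2} (Boundedness) Write $g_t:=g(t,Y_t,V_t)$ and $q_t:=\ell(t)+a(t)|Y_t|$. Then
\[
s_ng_t+q_t\ge(1+\|h_n\|^2)/\e'_n\ \text{ on }]t_n,\tau_n],\qquad|g_t|\le q_t\ \text{ on }]\tau_n,t_{n+1}].
\]
Together with \eqref{over}, this shows that for $t\in[t_n,t_{n+1}]$ the value $Y_t$ lies within $2\e_n+\int_{t_n}^tq_sds$ of the segment joining $\zeta_n$ and $Y_{t_n}$. Hence $|Y_t|\le|y|+z+3+\int_0^tq_sds$. Gronwall's lemma gives $|Y|\le B$.

\smallskip
{\bf Step 3} (Convergence) The equation and \eqref{over} yield
\begin{equation}\label{cost}
\frac{(\tau_n-t_n)(1+\|h_n\|^2)}{\e'_n}\le\int_{t_n}^{\tau_n}(s_ng_t+q_t)dt\le|Y_{t_n}-\zeta_n|+3\e_n+Q_n .
\end{equation}
By \eqref{choice}, $\tau_n<t_{n+1}$ and $(\tau_n-t_n)\|h_n\|^2\le\e_n^3$. Therefore $\int_0^T\|V_t\|^2dt$ is bounded, and $\PP(|M^n_{\tau_n}|\ge\e_n)\le\e_n$.

By the Borel--Cantelli lemma, a.s.\ $s_n(Y_{\tau_n}-\zeta_n)\le0$ for all large $n$. For such $n$ we have $|Y_{t_{n+1}}-\zeta_n|\le\e_n+Q_n$. It follows that $\sum_n|Y_{t_n}-\zeta_n|<\infty$ a.s., and then \eqref{cost} gives $\int_0^T|g_t|dt<\infty$ a.s. So $Y$ extends to an It\^o process on $[0,T]$, with $Y_T=\lim_nY_{t_n}=\zeta$.
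\end{proof}

\end{document}
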